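\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\f}{\mathbf f}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mU}{\mathcal U}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{A short proof of the convergence of statistical solutions\\
of the 3D Navier-Stokes-$\alpha$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
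\maketitle

\begin{abstract}
Bronzi and Rosa showed that statistical solutions of the periodic 3D
Navier-Stokes-$\alpha$ model with bounded mean energy converge, along
subsequences as $\alpha\to0$, to statistical solutions of the Navier-Stokes
equations. A short, self-contained proof is given here. Each trajectory is
labelled with its parameter $\alpha$ and its initial energy, and the limit is
taken in a locally compact metric space of labelled trajectories. The energy
label gives both the compactness and the continuity of the limit at the initial
time.
\end{abstract}

\section{Introduction}

In this note we give a short proof of the theorem of Bronzi and Rosa \cite{BR}
on the limit $\alpha\to0$ of statistical solutions of the three-dimensional
Navier-Stokes-$\alpha$ model. We keep their setting of periodic flows with zero
mean, an arbitrary time interval and a time-dependent force, and we treat both
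time-dependent and stationary statistical solutions.

Statistical solutions describe ensembles of flows. Foias and Prodi \cite{FP}
defined them as families of measures on the phase space, and Vishik and Fursikov
\cite{VF} as measures on trajectories. The version used here, due to Foias, Rosa
and Temam \cite{FRT}, consists of the time marginals of a measure carried by
Leray-Hopf weak solutions. For the $\alpha$-model, well-posedness and the limit
of individual solutions were studied by Foias, Holm and Titi \cite{FHT}. Vishik,
Titi and Chepyzhov \cite{VTC} proved convergence to weak solutions that satisfy
the energy inequality.

The limit of the measures presents three difficulties. The space of weakly
continuous trajectories is not metrizable, the measures are carried by sets that
vary with $\alpha$, and a limit of solutions may fail to be strongly continuous
at the initial time. In \cite{BR} the first is handled by Tops{\o}e's compactness
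theory \cite{Topsoe} and Aubin's theorem. The second is handled by the theorem of
\cite{VTC}, a semi-distance between sets of solutions and Urysohn functions. The
third is handled by truncations and strengthened energy inequalities.

The closest later work we know is that of Bronzi, Mondaini and Rosa \cite{BMR}.
They prove abstract convergence theorems which identify the carrier more directly,
as a topological upper limit, and they list the $\alpha$-model among the possible
applications. Their approach still rests on Tops{\o}e's theorem. It produces
subnets, and it leaves the compactness estimates and the convergence of individual
solutions as hypotheses to be checked.

Here one construction deals with all three difficulties. We replace a solution
$\bw$ of the $\alpha$-model by the triple $(\alpha,r,\bw)$, where $r$ is its
initial energy, and we take the closure $\mZ$ of these triples under convergence
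of $\alpha$, of $r$ and of each Fourier coefficient. The space $\mZ$ is metrizable
and the sets $\{r\le R\}$ are compact, so the classical Prokhorov theorem applies.
The limit measure is carried by $\{\alpha=0\}$ because $\alpha$ is a coordinate.
Finally, $r\ge|\bw(t_0)|^2$ on $\mZ$. If the mean initial energies converge, the
two sides have the same mean in the limit. They are then equal almost surely, and
this forces strong continuity at $t_0$. The convergence of individual solutions
is proved along the way, so no result of \cite{BR,BMR,Topsoe,VTC} is used.

Several ingredients are borrowed. The variable $\bw$ comes from \cite{VTC}.
Writing the model as the Navier-Stokes equations plus a stress of order $\alpha^2$
is standard; see \cite{FHT01}. Compactness one Fourier mode at a time is Hopf's
method \cite{Hopf}. The slice $\{\alpha=0\}$ plays the role of the upper limit in
\cite{BMR}, and Prokhorov's theorem was used for the stochastic $\alpha$-limit in
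\cite{DS}. The energy appears as an independent state variable in work on
compressible flows \cite{BFH,FF}. Our contribution is to use such a variable to
reduce the whole theorem to a single lemma on individual solutions.

Section \ref{prelim} contains the definitions and that lemma (Lemma \ref{lemZ}).
Section \ref{conv} contains the convergence results. Theorem \ref{main} is the
main theorem, \cite[Theorem 3.1]{BR}, while Proposition \ref{prop} and Theorem
\ref{stat} give \cite[Proposition 3.1 and Theorem 3.3]{BR}. These numbers refer to
the arXiv version of \cite{BR}.

\section{Preliminaries}\label{prelim}

\subsection{Functional setting}

Let $\Omega=\prod_{i=1}^3(0,L_i)$. Let $H$ and $V$ be the spaces of periodic,
divergence-free, mean-zero vector fields of class $L^2$ and $H^1$. We write
$(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2$,
$\|\bu\|=|\nabla\bu|$ for the norm of $V$, and $H_w$ for $H$ with its weak
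topology. The Stokes operator $A=-\Delta$, with $D(A)=V\cap H^2$, has an
orthonormal basis of smooth eigenfunctions $\be_k$, with eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots\to\infty$. Let $P_N$ be the orthogonal projection
onto the first $N$ of them. The coordinates $(\cdot,\be_k)$ generate the Borel
$\sigma$-algebra of $H$, which is therefore also that of $H_w$. The form
$b(\bu,\bv,\bw)=((\bu\cdot\nabla)\bv,\bw)$ is antisymmetric in its last two
arguments when $\bu$ is divergence-free.

We fix a viscosity $\nu>0$, an interval $I$ with nonempty interior $\mathring I$,
and a force $\f\in L^\infty(I,H)$. Set
\[
t_0=\inf I\in[-\infty,\infty),\qquad
R_0=\frac{\|\f\|_{L^\infty(I,H)}}{\nu\lambda_1},\qquad
g(t)=R_0^2\bigl(1-e^{-\nu\lambda_1(t-t_0)}\bigr),
\]
with $g\equiv R_0^2$ if $t_0=-\infty$. Constants $c_k$ depend only on $k$,
$\Omega$, $\nu$ and $R_0$.

Let $\mX=\mC_{loc}(I,H_w)$ be the space of weakly continuous paths, with the
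seminorms $\sup_{t\in J}|(\bw(t),\bh)|$, for $J\subset I$ compact and $\bh\in H$.
The evaluation $\Pi_t\bw=\bw(t)$ is continuous from $\mX$ to $H_w$. Taking Fourier
coefficients gives a continuous injection
\[
\iota:\mX\to\mE:=\mC_{loc}(I,\mathbb R)^{\mathbb N},\qquad
\iota\bw=\bigl((\bw(\cdot),\be_k)\bigr)_k,
\]
where $\mE$, with the product topology, is separable and metrizable.

\subsection{Measures and compactness}

All measures are Borel probability measures. A measure is \textbf{carried} by a
set if that set contains a Borel set of full measure. The image of $\rho$ under a
map $F$ is written $F\rho$. On any topological space we write $\rho_n\wto\rho$ when
\[
\rho(O)\le\liminf_n\rho_n(O)\quad\text{for every open set }O.
\]
This convergence is plainly preserved by continuous maps, and by restriction to a
subspace that carries all the measures. The formula
$\int\varphi\,d\rho=\int_0^\infty\rho(\varphi>a)\,da$ and Fatou's lemma give
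\begin{equation}\label{lsc}
\int\varphi\,d\rho\le\liminf_n\int\varphi\,d\rho_n
\quad\text{for every continuous }\varphi\ge0.
\end{equation}
Applying this to $\sup|\varphi|\pm\varphi$, we get
$\int\varphi\,d\rho_n\to\int\varphi\,d\rho$ for all $\varphi$ in the space $\mC_b$
of bounded continuous functions.

We use \textbf{Prokhorov's theorem} in its classical form
\cite[Theorems 2.1 and 5.1]{Bill}. Let $\eta_n$ be measures on a metric space, and
suppose that for each $\varepsilon>0$ some compact set $K$ satisfies
$\eta_n(K)\ge1-\varepsilon$ for all $n$. Then $\eta_n\wto\eta$ along a
subsequence, for some measure $\eta$.

\subsection{The Navier-Stokes equations}

Define $B$ by $\langle B(\bu,\bv),\bw\rangle=b(\bu,\bv,\bw)$. The Sobolev
inequalities give
\begin{equation}\label{Best}
\|B(\bw,\bw)\|_{V'}\le c|\bw|^{1/2}\|\bw\|^{3/2},\qquad
\|B(\bw,\bw)\|_{D(A)'}\le c|\bw|\,\|\bw\|.
\end{equation}

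\begin{definition}
A \textbf{Leray-Hopf weak solution} on $I$ is a path
$\bw\in\mX\cap L^\infty_{loc}(I,H)\cap L^2_{loc}(I,V)$, with
$\partial_t\bw\in L^{4/3}_{loc}(I,V')$, such that
\begin{equation}\label{NS}
\partial_t\bw+\nu A\bw+B(\bw,\bw)=\f
\end{equation}
in the sense of distributions and, for almost every $s\in I$ and every $t>s$ in $I$,
\begin{equation}\label{EI}
\tfrac12|\bw(t)|^2+\nu\int_s^t\|\bw\|^2\le\tfrac12|\bw(s)|^2+\int_s^t(\f,\bw).
\end{equation}
If $t_0\in I$, one also requires $\bw(t)\to\bw(t_0)$ in $H$ as $t\to t_0^+$.
\end{definition}

We denote by $\mU_I^\sharp$ the set of paths in $\mX$ that are Leray-Hopf weak
solutions on $\mathring I$.

\subsection{The Navier-Stokes-$\alpha$ model}

For $\alpha>0$ the model reads
\begin{equation}\label{NSa}
\partial_t\bv+\nu A\bv+\tilde B(\bu,\bv)=\f,\qquad \bv=\bu+\alpha^2A\bu.
\end{equation}
Here $\tilde B(\bu,\bv)$ is the divergence-free part of
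$-\bu\times(\nabla\times\bv)=(\bu\cdot\nabla)\bv-\sum_ju_j\nabla v_j$. The sign is
that of \cite{FHT}, for which $\tilde B(\bu,\bu)=B(\bu,\bu)$. In weak form, for
$\bu\in V$ and $\bv\in H$,
\begin{equation}\label{Btilde}
\langle\tilde B(\bu,\bv),\be_k\rangle=b(\be_k,\bu,\bv)-b(\bu,\be_k,\bv).
\end{equation}
As in \cite{BR,VTC}, the unknown is taken to be $\bw=(1+\alpha^2A)^{1/2}\bu$.
Expanding in the basis $\be_k$ and using $0\le\sqrt{1+x^2}-1\le x$ for $x\ge0$, we
see that
\begin{equation}\label{uw}
|\bw|^2=|\bu|^2+\alpha^2\|\bu\|^2,\qquad
\|\bu\|\le\|\bw\|,\qquad |\bw-\bu|\le\alpha\|\bu\|.
\end{equation}

\begin{definition}
The set $\mU_I^\alpha$ of \textbf{solutions of the $\alpha$-model} consists of the
paths $\bw\in\mC_{loc}(I,H)\cap L^2_{loc}(I,V)$, with
$\partial_t\bw\in L^2_{loc}(I,D(A)')$, for which \eqref{NSa} holds in $D(A)'$ in
the sense of distributions and, for all $s<t$ in $I$,
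\begin{equation}\label{EE}
\tfrac12|\bw(t)|^2+\nu\int_s^t\|\bw\|^2=\tfrac12|\bw(s)|^2+\int_s^t(\f,\bu).
\end{equation}
\end{definition}

Since $2(\f,\bu)\le\nu\|\bw\|^2+\nu\lambda_1R_0^2$, the equality \eqref{EE} gives
\begin{equation}\label{diff}
\frac{d}{dt}|\bw|^2+\nu\|\bw\|^2\le\nu\lambda_1R_0^2.
\end{equation}
By the inequalities of Poincar\'e and Gronwall, for $s\le t$ in $I$,
\begin{equation}\label{decay}
|\bw(t)|^2\le e^{-\nu\lambda_1(t-s)}|\bw(s)|^2
+R_0^2\bigl(1-e^{-\nu\lambda_1(t-s)}\bigr)\le|\bw(s)|^2+g(t).
\end{equation}
We need only one fact about the nonlinear term.

\begin{lemma}\label{lemmode}
For every $\bw\in\mU_I^\alpha$ and every $k$,
\begin{equation}\label{mode}
\frac{d}{dt}(\bw,\be_k)+\nu\lambda_k(\bw,\be_k)
=\frac{(\f,\be_k)+b(\bu,\be_k,\bu)+q_k}{\sqrt{1+\alpha^2\lambda_k}},
\qquad |q_k|\le c_k\alpha^2\|\bu\|^2.
\end{equation}
In particular, $|\frac{d}{dt}(\bw,\be_k)|\le c_k(1+|\bw|^2)$ almost everywhere.
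\end{lemma}

\begin{proof}
At almost every time $\bu\in D(A)$. Insert $\bv=\bu-\alpha^2\Delta\bu$ in
\eqref{Btilde} and integrate by parts once in the Laplacian. The terms
$b(\be_k,\bu,\bu)$ and $b(\be_k,\partial_j\bu,\partial_j\bu)$ vanish. What remains
is $-\langle\tilde B(\bu,\bv),\be_k\rangle=b(\bu,\be_k,\bu)+q_k$, with
\[
q_k=\alpha^2\sum_{j=1}^3\Bigl[b(\partial_j\bu,\be_k,\partial_j\bu)
+b(\bu,\partial_j\be_k,\partial_j\bu)-b(\partial_j\be_k,\bu,\partial_j\bu)\Bigr].
\]
As $\be_k$ is smooth, Poincar\'e's inequality gives the bound on $q_k$. Testing
\eqref{NSa} with $\be_k$ and using
$(\bv,\be_k)=\sqrt{1+\alpha^2\lambda_k}\,(\bw,\be_k)$ yields \eqref{mode}. The last
claim follows from $|b(\bu,\be_k,\bu)|\le c_k|\bu|^2$ and the identity in
\eqref{uw}.
\end{proof}

\subsection{The space of labelled trajectories}

Fix times $s_j\in I$ decreasing to $t_0$, with $s_j=t_0$ for all $j$ if
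$t_0\in I$. The \textbf{initial energy} of a path is
\[
\ell(\bw)=\liminf_j|\bw(s_j)|^2\in[0,\infty].
\]
Thus $\ell(\bw)=|\bw(t_0)|^2$ when $t_0\in I$. Put
\[
\mG=\bigl\{(\alpha,\ell(\bw),\iota\bw):\ 0<\alpha\le1,\ \bw\in\mU_I^\alpha,\
\ell(\bw)<\infty\bigr\},
\]
and let $\mZ$ be the closure of $\mG$ in the metrizable space
$[0,1]\times[0,\infty)\times\mE$. We write its points as $(\alpha,r,a)$, where
$a=(a_k)_k$.

\begin{lemma}\label{lemZ}
The space $\mZ$ has the following properties.
\begin{itemize}
\item[(a)] The formula $\pi(\alpha,r,a)=\sum_ka_k(\cdot)\be_k$ defines a continuous
map $\pi:\mZ\to\mX$, and $\bw=\pi(\alpha,r,a)$ satisfies
\begin{equation}\label{key}
|\bw(t)|^2\le r+g(t)\le r+R_0^2\quad\text{for all }t\in I.
\end{equation}
\item[(b)] For every $R\ge 0$, the set $\mZ\cap\{r\le R\}$ is compact.
\item[(c)] The map $\pi$ sends $\mZ\cap\{\alpha=0\}$ into $\mU_I^\sharp$.
\end{itemize}
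\end{lemma}

\begin{proof}
By \eqref{decay} with $s=s_j$ and by Lemma \ref{lemmode}, the inequalities
\[
\sum_{k\le N}a_k(t)^2\le r+g(t),\qquad |a_k(t)-a_k(s)|\le c_k(1+r)|t-s|
\]
hold on $\mG$, for all $N,k,s,t$. They are closed conditions, so they hold on
$\mZ$.

(a) The first inequality gives $\bw(t)\in H$ and \eqref{key}. Hence, for
$\bh\in H$,
\[
\sup_{t\in I}|(\bw(t),\bh)-(\bw(t),P_N\bh)|\le(r+R_0^2)^{1/2}|\bh-P_N\bh|.
\]
So $(\alpha,r,a)\mapsto(\bw(\cdot),\bh)$ is a locally uniform limit of continuous
maps from $\mZ$ to $\mC_{loc}(I,\mathbb R)$. This shows that $\bw\in\mX$ and that
$\pi$ is continuous.

(b) For $r\le R$, the two inequalities and the Arzel\`a-Ascoli theorem confine each
$a_k$ to a compact subset of $\mC_{loc}(I,\mathbb R)$. Thus $\mZ\cap\{r\le R\}$ is
a closed subset of a product of compact sets.

(c) Let $(\alpha_n,r_n,\iota\bw_n)\in\mG$ tend to $(0,r,\iota\bw)$, and put
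$\bu_n=(1+\alpha_n^2A)^{-1/2}\bw_n$. By (a), $\bw_n\to\bw$ in $\mX$. Let
$J=[s,t]\subset I$. By \eqref{diff} and \eqref{key}, the integrals
$\int_J\|\bw_n\|^2$ are bounded by some $M$, and Fatou's lemma gives
\begin{equation}\label{fatou}
\int_J\|\bw\|^2\le\liminf_n\int_J\|\bw_n\|^2\le M.
\end{equation}
Consequently
\[
\int_J|\bw_n-\bw|^2\le\int_J|P_N(\bw_n-\bw)|^2+\frac{4M}{\lambda_{N+1}}.
\]
Letting $n\to\infty$ and then $N\to\infty$, we find $\bw_n\to\bw$ in $L^2(J,H)$. By
\eqref{uw}, also $\bu_n\to\bw$ in $L^2(J,H)$.

Now integrate \eqref{mode} for $\bw_n$ over $J$. The term $q_k$ contributes at most
$c_k\alpha_n^2M$, and $b(\bu_n,\be_k,\bu_n)$ tends in $L^1(J)$ to
$b(\bw,\be_k,\bw)=-b(\bw,\bw,\be_k)$. In the limit,
\[
(\bw(t)-\bw(s),\be_k)=\int_s^t\langle\f-\nu A\bw-B(\bw,\bw),\be_k\rangle.
\]
By \eqref{Best}, $\f-\nu A\bw-B(\bw,\bw)\in L^{4/3}_{loc}(I,V')$. Since the $\be_k$
span a dense subspace of $V$, this proves \eqref{NS} and
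$\partial_t\bw\in L^{4/3}_{loc}(I,V')$.

Finally, along a subsequence, $\bw_n(s)\to\bw(s)$ in $H$ for almost every
$s\in I$. For such $s$ and any $t>s$, let $n\to\infty$ in \eqref{EE}. The
right-hand side converges. On the left we use \eqref{fatou} and the weak
convergence of $\bw_n(t)$ to $\bw(t)$. The result is \eqref{EI}.
\end{proof}

\subsection{Statistical solutions}

The following notions are those of \cite{BR,FRT}. Let $\Psi$ be the set of
nonnegative, nondecreasing functions in $\mC^1([0,\infty))$ with bounded
derivative.

\begin{definition}\label{VF}
A \textbf{Vishik-Fursikov measure} over $I$ is a measure $\rho$ on $\mX$ such that
\begin{itemize}
\item[(i)] $\mU_I^\sharp$ carries $\rho$;
\item[(ii)] the mean energy $t\mapsto\int|\bw(t)|^2d\rho$ belongs to
$L^\infty_{loc}(I)$;
\item[(iii)] if $t_0\in I$, then $t\mapsto\int\psi(|\bw(t)|^2)\,d\rho$ is
continuous at $t_0$ for every $\psi\in\Psi$.
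\end{itemize}
An \textbf{$\alpha$-Vishik-Fursikov measure} over $I$ is a measure on
$\mC_{loc}(I,H)$ that is carried by $\mU_I^\alpha$ and satisfies (ii). We also
regard it as a measure on $\mX$, through the continuous inclusion.
\end{definition}

The marginals $\{\Pi_t\rho\}_{t\in I}$ of an ($\alpha$-)Vishik-Fursikov measure are
called an \textbf{($\alpha$-)Vishik-Fursikov statistical solution}. The name is
justified in \cite{FRT}, where the marginals of every Vishik-Fursikov measure are
shown to be a statistical solution in the sense of Foias and Prodi.

If $I$ is unbounded on the right, the shifts $\sigma_\tau\bw=\bw(\cdot+\tau)$,
$\tau\ge0$, act continuously on $\mX$. A measure $\rho$ is \textbf{invariant} if
$\sigma_\tau\rho=\rho$ for all $\tau\ge0$. The marginal of an invariant
($\alpha$-)Vishik-Fursikov measure does not depend on $t$, and is called a
\textbf{stationary ($\alpha$-)Vishik-Fursikov statistical solution}.

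\section{Convergence of statistical solutions as $\alpha$ vanishes}\label{conv}

\subsection{Time-dependent statistical solutions}

We begin with an arbitrary interval and assume only a bound on the mean energy.

\begin{proposition}\label{prop}
Let $\alpha_n\to0$, and let $\rho_n$ be an $\alpha_n$-Vishik-Fursikov measure over
$I$. Suppose that $\int|\bw(t)|^2d\rho_n\le C$ for all $n$ and all $t\in I$. If
$t_0\in I$, it is enough to suppose this for $t=t_0$. Then, along a subsequence,
$\rho_n\wto\rho$ on $\mX$, where $\rho$ is carried by a $\sigma$-compact subset of
$\mU_I^\sharp$ and has mean energy bounded on $I$. In particular, the image of
$\rho$ under restriction to $\mathring I$ is a Vishik-Fursikov measure over
$\mathring I$.
\end{proposition}

\begin{proof}
We may assume $\alpha_n\le1$. By Fatou's lemma, $\int\ell\,d\rho_n\le C$. So the
Borel map $\bw\mapsto(\alpha_n,\ell(\bw),\iota\bw)$ takes $\rho_n$-almost every
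path into $\mZ$. Let $\eta_n$ be the image of $\rho_n$ under this map. Then
$\pi\eta_n=\rho_n$ and $\eta_n(r>R)\le C/R$. By Lemma \ref{lemZ}(b) and Prokhorov's
theorem, $\eta_n\wto\eta$ on $\mZ$ along a subsequence. Since $\pi$ is continuous,
$\rho_n\wto\rho:=\pi\eta$.

Applying \eqref{lsc} to the coordinates $\alpha$ and $r$ gives
\begin{equation}\label{means}
\int_\mZ\alpha\,d\eta=0,\qquad
\int_\mZ r\,d\eta\le\liminf_n\int\ell\,d\rho_n\le C.
\end{equation}
By the first relation, $\rho$ is carried by $\pi(\mZ\cap\{\alpha=0\})$, which by
Lemma \ref{lemZ} is a $\sigma$-compact subset of $\mU_I^\sharp$. By the second
relation and \eqref{key}, the mean energy of $\rho$ is at most $C+R_0^2$. It is
measurable in $t$, being lower semicontinuous by Fatou's lemma.
\end{proof}

The same measure $\eta$ gives the main theorem.

\begin{theorem}\label{main}
Suppose that $t_0\in I$, and let $\{\rho_\alpha\}_{\alpha>0}$ be
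$\alpha$-Vishik-Fursikov measures over $I$. Let $\mu_0$ be a measure on $H$ such
that
\begin{gather}
\lim_{\alpha\to0}\int\phi(\bw(t_0))\,d\rho_\alpha=\int_H\phi\,d\mu_0
\quad\text{for all }\phi\in\mC_b(H_w),\label{H1}\\
\limsup_{\alpha\to0}\int|\bw(t_0)|^2d\rho_\alpha
\le\int_H|\bh|^2d\mu_0(\bh)<\infty.\label{H2}
\end{gather}
Then every sequence $\alpha_n\to0$ has a subsequence along which
$\rho_{\alpha_n}\wto\rho$, where $\rho$ is a Vishik-Fursikov measure over $I$ and
$\Pi_{t_0}\rho=\mu_0$.
\end{theorem}

\begin{proof}
By \eqref{H2}, Proposition \ref{prop} applies after finitely many terms are
discarded. Let $\eta$ and $\rho=\pi\eta$ be as in its proof, and write
$\bw=\pi(\alpha,r,a)$ on $\mZ$. Conditions (i) and (ii) of Definition \ref{VF}
hold. By \eqref{H1}, the measures $\Pi_{t_0}\rho$ and $\mu_0$ have the same image
under every $P_N$, so they are equal.

Since $\ell(\bw)=|\bw(t_0)|^2$, the relations \eqref{means} and \eqref{H2} give
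\[
\int_\mZ r\,d\eta\le\int_H|\bh|^2d\mu_0(\bh)=\int_\mZ|\bw(t_0)|^2d\eta<\infty.
\]
On the other hand $r\ge|\bw(t_0)|^2$ on $\mZ$, by \eqref{key} and $g(t_0)=0$.
Therefore $r=|\bw(t_0)|^2$ at $\eta$-almost every point. At such a point,
\eqref{key} and the weak continuity of $\bw$ give
\[
|\bw(t)-\bw(t_0)|^2\le g(t)+2\bigl(\bw(t_0)-\bw(t),\bw(t_0)\bigr)\to0
\quad\text{as }t\to t_0^+.
\]
For $\psi\in\Psi$ we have $0\le\psi(|\bw(t)|^2)\le\psi(0)+(r+R_0^2)\sup\psi'$, and
this bound is $\eta$-integrable. Dominated convergence gives condition (iii).
\end{proof}

\begin{remark}
The statements in \cite{BR} follow from these. There it is assumed that
$\int\psi(|\bw(t_0)|^2)\,d\rho_\alpha\to\int\psi(|\bh|^2)\,d\mu_0$ for all
$\psi\in\Psi$, with $\mu_0$ of finite energy. The choice $\psi(x)=x$ gives
\eqref{H2}. Also, convergence is tested there against $\mC_b(\mY_I)$, for a
subspace of $\mX$ whose definition amounts to
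\[
\mY_I=\{\bw\in\mX\cap L^2_{loc}(I,V):\ \partial_t\bw\in L^2_{loc}(I,D(A)')\}.
\]
This subspace contains $\mU_I^\alpha$ by definition. It contains
$\pi(\mZ\cap\{\alpha=0\})$ by \eqref{Best}, \eqref{NS}, \eqref{key} and
\eqref{fatou}. It thus carries all our measures, and the convergence restricts to
it.
\end{remark}

The corresponding results in phase space are immediate.

\begin{corollary}
In Proposition \ref{prop} and Theorem \ref{main}, the statistical solutions
converge along the same subsequence: writing $\rho_n$ for its terms,
\[
\int_H\phi\,d(\Pi_t\rho_n)\to\int_H\phi\,d(\Pi_t\rho)
\quad\text{for all }t\in I\text{ and }\phi\in\mC_b(H_w).
\]
The limit is a Vishik-Fursikov statistical solution over $\mathring I$ in the first
case, and over $I$, with initial measure $\mu_0$, in the second. The second case
occurs, in particular, if $\Pi_{t_0}\rho_\alpha=\mu_0$ for all $\alpha$ and $\mu_0$
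has finite mean energy.
\end{corollary}

\begin{proof}
The maps $\Pi_t:\mX\to H_w$ are continuous. For a fixed initial measure,
\eqref{H1} and \eqref{H2} hold trivially.
\end{proof}

\subsection{Stationary statistical solutions}

Let $I$ be unbounded on the right. When $\f$ does not depend on time, the choice of
$I$ is immaterial, since invariant measures can be translated and restricted to
$[0,\infty)$. The uniform energy bound assumed in \cite[Theorem 3.3]{BR} holds
automatically, by the usual argument for invariant measures.

\begin{theorem}\label{stat}
Let $\alpha_n\to0$, and let $\mu_n$ be a stationary $\alpha_n$-Vishik-Fursikov
statistical solution. Then, along a subsequence, $\mu_n\wto\mu$ on $H_w$, where
$\mu$ is a stationary Vishik-Fursikov statistical solution.
\end{theorem}

\begin{proof}
Write $\mu_n=\Pi_t\rho_n$, with $\rho_n$ an invariant $\alpha_n$-Vishik-Fursikov
measure over $I$. Its mean energy is constant in time and finite. Integrating the
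first inequality in \eqref{decay}, with $s<t$, shows that this constant is at most
$R_0^2$. Let $\rho$ be the limit given by Proposition \ref{prop}.

Fix $\tau\ge0$. Since $\rho_n=\sigma_\tau\rho_n\wto\sigma_\tau\rho$, the measures
$\iota\rho_n$ converge both to $\iota\rho$ and to $\iota\sigma_\tau\rho$. These two
limits coincide because $\mE$ is metrizable. If $K\subset\mX$ is compact, then
$\iota K$ is compact and $K=\iota^{-1}(\iota K)$, so
$\rho(K)=\sigma_\tau\rho(K)$. Both measures are carried by a $\sigma$-compact set.
Hence they agree on closed sets, and so $\sigma_\tau\rho=\rho$.

The function in Definition \ref{VF}(iii) is therefore constant, and $\rho$ is an
invariant Vishik-Fursikov measure over $I$. Finally,
$\mu_n=\Pi_t\rho_n\wto\mu:=\Pi_t\rho$.
\end{proof}

\section{Conclusions}

Once $\alpha$ and the initial energy are kept as coordinates, the convergence
theorems of \cite{BR} follow from Prokhorov's theorem and the means of these two
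coordinates. The model enters only through the energy equality \eqref{EE}, the
relations \eqref{uw} and the Fourier equation \eqref{mode}. Neither the uniqueness
of its solutions nor their continuous dependence on the data is used.

\end{document}
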